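\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
\large\bf Elementary Scale Factors of Homogeneous Cosmological Models\\ with Any Number of Fluid Components
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3truecm}

This article determines when the Friedmann and Raychaudhuri equations for a multicomponent perfect fluid are integrable in elementary functions. The number of components and their real equation of state parameters are arbitrary. The squared Hubble parameter is assumed to have no repeated factor. If de Sitter vacuum is present and all contributions are positive, time is an elementary function of the scale factor $a$ only when the other components scale as $a^{-h}$ and $a^{-2h}$ for some $h$. No special choice of densities gives another case. This leads to a complete list of the Bianchi I and V models with positive densities whose directional scale factors are elementary in $a$. Models without vacuum and models with rotation are also treated.

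\section{Introduction}

The expansion of a homogeneous universe is described by its scale factors. In an isotropic model the scale factor $a$ obeys Friedmann's equation. In an anisotropic one the mean scale factor obeys Raychaudhuri's equation, where shear and rotation act as additional components. A barotropic component adds a term $a^{-u}$ to the squared Hubble parameter, so time is given by a quadrature. We ask when this quadrature is elementary.

For two components the answer follows from Chebyshev's theorem on binomial differentials \cite{Jacobs,CGLY,FJD}. For more components particular solutions are known \cite{FJD,KK,BU,Jeffery}. Ernazarov \cite{E} integrated the mixtures with exponents $\{0,2,4\}$, $\{2,4\}$, $\{0,3,6\}$ and $\{3,6\}$. He also considered vacuum, dust and stiff matter with shear and rotation, and evaluated the time integral without rotation and in the limits of large and small $a$.

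Such lists do not show whether other solutions exist. A positive genus of the integrand does not decide this either, because hyperelliptic integrals can be elementary for special coefficients. Finding those coefficients is in general a difficult problem about torsion points \cite{MZ}.

We show that, when vacuum or shear sets one end of the range of exponents, positivity of the densities excludes all special coefficients, however many components there are. The main results are Theorem 1b for the time and Theorem 2 for the directional scale factors. The solvable families that remain are of the familiar quadratic type. What is new is the proof that there are no others.

The proof starts from Liouville's theorem and the Pell--Abel equation. It uses the analogue, for real exponents, of the Green function called the width function in \cite{BG}. The decisive step compares the gradient lines of this function with the real axis. It is in the spirit of the aperiodicity lemma for series with positive coefficients \cite[Lemma IV.1]{FS}.

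\section{Problem statement}

We put $c=1$. A component with $p=w\epsilon$ has $\epsilon=\epsilon_ua^{-u}$, where $u=3(1+w)$. The standard values $u=0,1,\dots,6$ describe de Sitter vacuum, domain walls, strings, dust, radiation, perfect gas and stiff matter. Phantom matter has $u<0$ and ekpyrotic matter has $u>6$. We allow every real $u$.

As in \cite{E}, we take Raychaudhuri's equation without the acceleration term,
\begin{equation}
\dot\theta+\tfrac13\theta^2+2(\sigma^2-\omega^2)=-4\pi G(\epsilon+3p),\qquad \theta=3H=3\dot a/a,
\end{equation}
with shear $\sigma^2=\sigma_0^2a^{-6}$ and rotation $\omega^2=\sum_u\omega_u^2a^{2u-10}$. Without rotation, this is exact for the Friedmann models and for Bianchi types I and V. With rotation these laws are model assumptions, and our statements concern the resulting differential equation. Its first integral is
\begin{equation}\label{first}
H^2=\frac{8\pi G}{3}\sum_u\frac{\epsilon_u}{a^u}-\frac{k}{a^2}+\frac{\sigma_0^2}{3a^6}
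+\sum_{u\ne4}\frac{2\omega_u^2\,a^{2u-10}}{3(u-4)}+\frac{4\omega_4^2\ln a}{3a^2}.
\end{equation}
The logarithm is treated at the end of Section 5. Until then $\omega_4=0$, and collecting equal powers gives
\begin{equation}\label{H}
H^2=\sum_{j=1}^N\beta_ja^{-u_j},\qquad u_1<\dots<u_N,\quad\beta_j\ne0,\qquad t=\int\frac{da}{aH}.
\end{equation}
We work on an interval where $H^2>0$. One term gives a power or exponential law, so we assume $N\ge2$.

A function is \emph{elementary} if it is built from its argument and complex constants by finitely many algebraic operations, exponentials and logarithms.

The mixture is \emph{degenerate} if $H^2=P_1^2P_2$, where $P_1,P_2$ are finite sums of real powers of $a$ with complex coefficients and $P_1$ has at least two terms. If $H^2$ is a power of $a$ times a polynomial in $a^h$, this means that the polynomial has a multiple nonzero root. Degeneracy is exceptional. It makes $-\beta_1$ a critical value of $a^{u_1}H^2-\beta_1$, regarded as a Laurent polynomial in independent powers of $a$, and there are only finitely many such values.

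\section{Homogeneous isotropic models}

For $\sigma=\omega=0$, equation (\ref{H}) is Friedmann's equation. The results of this section and the next use only its form, so they also apply when some terms come from shear or rotation.

The basic solvable case is $H^2=b_0+b_1a^{-h}+b_2a^{-2h}$. Here $v=a^h$ obeys $\dot v^2=h^2(b_0v^2+b_1v+b_2)$. For $b_0>0$ and $b_2\ge0$ this gives
\begin{equation}\label{sol}
a^h=\frac{b_1}{2b_0}\left[\cosh(h\sqrt{b_0}\,t)-1\right]+\sqrt{\frac{b_2}{b_0}}\,\sinh(h\sqrt{b_0}\,t).
\end{equation}

To study the general case, put
\begin{equation}
z=-\ln a,\qquad P(z)=\sum_j\beta_je^{u_jz},\qquad y=\sqrt P,\qquad I=\int\frac{dz}{y}=-t.
\end{equation}
A prime denotes $d/dz$. An \emph{exponential sum} is a finite sum of terms $Ce^{\gamma z}$ with $\gamma$ real and $C$ complex.

We use Liouville's theorem \cite{Ros}: if an element of a differential field $F$ with constants $\mathbb C$ has an integral in an elementary extension with the same constants, then it equals $g_0'+\sum c_ng_n'/g_n$ with $g_n\in F$ and $c_n\in\mathbb C$.

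\begin{lemma}
If the mixture is nondegenerate and $t$ is elementary, there are exponential sums $R,A_n,B_n$ and constants $c_n$ such that
\begin{equation}\label{Liou}
\frac1y=(Ry)'+L,\qquad L=\sum_nc_n\frac{f_n'}{f_n},\qquad f_n=A_n+B_ny,\qquad A_n^2-PB_n^2=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the ring of exponential sums with exponents in the group generated by the $u_j$. It is a Laurent polynomial ring in finitely many variables. Hence it has unique factorization, and its units are the single terms. The sum $P$ is a square-free nonunit.

Let $F$ be the fraction field of $\mathcal E$ with $y$ adjoined, and let a bar denote the automorphism $y\mapsto-y$. Apply Liouville's theorem to $1/y$ and subtract the conjugate identity. This gives the first two equations of (\ref{Liou}), with $R$ in the fraction field of $\mathcal E$ and $f_n\bar f_n=1$. Regrouping the $f_n$ into products of integer powers, we may take the $c_n$ linearly independent over $\mathbb Q$.

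Let $\pi\in\mathcal E$ be irreducible. Then $\pi\nmid\pi'$. Indeed, if $\pi'=g\pi$, comparison of the extreme exponents shows that $g$ is constant, so $\pi$ is a single term.

Extend the $\pi$-adic valuation to a valuation $\nu$ of $F$ with $\nu(\pi)=1$. If $\pi\nmid P$, then $\pi$ is a uniformizer and differentiation preserves the valuation ring. If $\pi\mid P$, then $y$ is a uniformizer, $\nu(y)=\frac12$ and $y'=P'/(2y)$. In both cases $\nu(g)\ge0$ implies $\nu(g')\ge-\frac12$. Therefore every $g\ne0$ satisfies
\[
\nu\left(\frac{g'}g-\nu(g)\frac{\pi'}\pi\right)\ge-\frac12,\qquad\text{while}\quad\nu\left(\frac{\pi'}{\pi}\right)=-1 .
\]
If $\nu(Ry)<0$, then $\nu((Ry)')<-1$, and no other term of (\ref{Liou}) can cancel it. So $\nu(Ry)\ge0$. Since $\nu(1/y)\ge-\frac12$, we get $\nu(L)\ge-\frac12$. Hence $\sum c_n\nu(f_n)=0$, and all $\nu(f_n)$ vanish.

This holds for every $\pi$, so $R^2P$, $A_n$ and $B_n^2P$ belong to $\mathcal E$. As $P$ is square-free, so do $R$ and $B_n$.
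\end{proof}

Identity (\ref{Liou}) holds for complex $z$ and either branch of $y$. For large $X$ the half-planes $\pm\re z>X$ contain no zeros of $P$. On each of them $y$, $Ry$ and $f_n$ expand into absolutely convergent series of exponentials with real exponents, and a nonzero series is dominated by its leading term. Thus, uniformly in $\im z$,
\begin{equation}\label{ends}
\ln f_n=\mu_n^\pm z+\mathrm{const}+o(1),\qquad L\to\ell_\pm=\sum_nc_n\mu_n^\pm\qquad(\re z\to\pm\infty),
\end{equation}
with real $\mu_n^\pm$. Changing the branch of $y$ changes the sign of $\ell_\pm$.

\begin{lemma}
If $\ell_+$ and $\ell_-$ are real, the $c_n$ may be taken real. If both vanish, then $L=0$.
\end{lemma}

\begin{proof}
Suppose that real numbers $d_n$ satisfy $\sum d_n\mu_n^\pm=0$ for both signs. Put $g=\bigl|\sum d_n\ln|f_n|\bigr|$. Changing the branch of $y$ inverts each $f_n$, so $g$ is single-valued and continuous on $\mathbb C$.

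Away from the zeros of $P$, the function $g$ is locally the modulus of a harmonic function. At those zeros $f_n=\pm1$ and $g=0$. Hence $g$ is subharmonic. It is bounded on vertical strips, because $f_n^{\pm1}=A_n\pm B_ny$ are bounded there. It is bounded on the two half-planes by (\ref{ends}).

A bounded subharmonic function on $\mathbb C$ is constant, so $\sum d_nf_n'/f_n=0$. Take $d_n=\im c_n$ for the first claim, and also $d_n=\re c_n$ for the second.
\end{proof}

We also need the case of equally spaced exponents. For $m=1$ it is Chebyshev's criterion.

\begin{lemma}
Let $H^2=a^{-u}Q(a^h)$, where $h\ne0$ and $Q$ has degree $m=1$ or $2$ and simple nonzero roots. Then $t$ is elementary if and only if $u/(mh)$ is an integer.
\end{lemma}

\begin{proof}
With $v=a^h$ and $\kappa=u/(2h)$ we have $ht=\int v^{\kappa-1}Q^{-1/2}dv$. The stated condition says that $\kappa$ or $\kappa+m/2$ is an integer. If it holds, the integrand is rational in $v$ and the square root of a polynomial of degree at most two, so the integral is elementary.

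Suppose that it fails and that $t$ is elementary. The series of $1/y=v^\kappa Q^{-1/2}$ has no constant term at either end, and neither has the series of the derivative $(Ry)'$. So $\ell_\pm=0$ and $L=0$. Thus the integral is $v^\kappa S\sqrt Q$, with $S$ a finite sum of real powers of $v$, and
\[
(vS_v+\kappa S)Q+\tfrac12vSQ_v=1 .
\]
The part of $S$ with integer exponents satisfies the same equation. Let $r_-\le r_+$ be its extreme exponents. The extreme terms on the left are nonzero multiples of $(r_-+\kappa)v^{r_-}$ and $(r_++\kappa+m/2)v^{r_++m}$. Neither vanishes, so $r_-=0$ and $r_+=-m$, a contradiction.
\end{proof}

\section{Multicomponent media}

The substitution $a\to1/a$ reverses the signs of all exponents, so we may assume $u_N>0$. We use two alternative sign conditions.

\begin{itemize}
\item[(S1)] All $\beta_j$ are positive.
\item[(S2)] $H^2>0$ for all $a>0$, and $\beta_j<0$ whenever $1<j<N$ and $u_j\ne u_N/2$.
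\end{itemize}
Condition (S1) allows any fluids of positive density, shear, open curvature, and rotation of components with $w>1/3$. Condition (S2) is suited to closed curvature and rotating dust. Each implies $\beta_1,\beta_N>0$.

\begin{theorem}
Consider a nondegenerate mixture (\ref{H}) with any $N\ge2$ and $u_N>0$.

a) If $u_1<0$, then $t$ is not elementary.

b) If $u_1=0$ and (S1) or (S2) holds, then $t$ is elementary if and only if every exponent belongs to $\{0,\,u_N/2,\,u_N\}$.

c) If $0<2u_1<u_N$, then $t$ is not elementary.

d) If $2u_1=u_N$ and $t$ is elementary, then $N=2$ or $u_2=3u_1/2$.

\noindent No sign condition is needed in a), c) and d).
\end{theorem}

\begin{proof}
Sufficiency in b) is given by (\ref{sol}). Assume from now on that $t$ is elementary. If $R\ne0$, let $r_-\le r_+$ be its extreme exponents.

As $z\to+\infty$ along the real axis, $(Ry)'=1/y-L$ is bounded. Therefore
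\begin{equation}\label{top}
r_+\le-u_N/2 .
\end{equation}
If $u_1\le0$, the same argument at $-\infty$ gives $r_-\ge-u_1/2$, which contradicts (\ref{top}). So in a) and b) we have $R=0$ and $L=1/y$.

If $u_1>0$, then $(Ry)'\sim1/y$ at $-\infty$. Hence $R\ne0$, and its lowest term is $-2e^{-u_1z}/(u_1\beta_1)$. Now (\ref{top}) gives $u_N\le2u_1$, which proves c).

\medskip
\emph{Case a).} Here $L=1/y$ tends to zero at both ends. Lemma 2 gives $L=0$, which is absurd.

\medskip
\emph{Case d).} By (\ref{top}), $R$ consists of its lowest term alone. Then (\ref{Liou}) gives
\[
L=-\frac1y\sum_{1<j<N}\frac{\beta_j}{\beta_1}\Bigl(2-\frac{u_j}{u_1}\Bigr)e^{(u_j-u_1)z}.
\]
For $N\ge3$ this is nonzero and has $\ell_+=0$. By Lemma 2, its finite limit $\ell_-$ is nonzero. Near $-\infty$ it behaves as a nonzero multiple of $e^{(u_2-3u_1/2)z}$, so $u_2=3u_1/2$.

\medskip
\emph{Case b).} Write $q=u_N$. The limits $\ell_+=0$ and $\ell_-=\pm\beta_1^{-1/2}$ are real. By Lemma 2 we may take $I=\sum c_n\ln f_n$ with real $c_n$. Then $\re I=\sum c_n\ln|f_n|$ depends only on $z$ and the value of $y$, and is odd in $y$. Hence
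\[
U(z)=|\re I(z)|
\]
is a continuous function on $\mathbb C$ that vanishes at the zeros of $P$. It is bounded on every right half-plane.

Integrating the series of $1/y$ gives, for some $\varepsilon>0$ and uniformly in $\im z$,
\begin{align}
U(z)&=-\beta_1^{-1/2}\re z+C+o(1), &&\re z\to-\infty,\label{left}\\
I(z)&=I_\infty+\kappa e^{-qz/2}\bigl(1+O(e^{-\varepsilon\re z})\bigr), &&\re z\to+\infty.\label{right}
\end{align}
Here $\kappa=\pm2/(q\sqrt{\beta_N})$ is real. We choose the branch in (\ref{right}) so that $U_\infty:=\re I_\infty\ge0$.

\smallskip
Assume (S1). We use it through the inequality
\begin{equation}\label{ridge}
|P(z)|\le P(\re z).
\end{equation}
For real $x$ put $\lambda(x)=\int_x^\infty P(\xi)^{-1/2}d\xi$. Integration along the real axis gives
\begin{equation}\label{lip}
U(x)\le U_\infty+\lambda(x).
\end{equation}

Fix any real $\varphi$ with $\kappa e^{-iq\varphi/2}>0$. By (\ref{right}), the function
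\[
\zeta=-\frac2q\ln\frac{I-I_\infty}{\kappa}=z+O(e^{-\varepsilon\re z})
\]
is a conformal coordinate in a right half-plane. The line $\im\zeta=\varphi$ gives a curve $z(s)$, defined for small $s>0$, on which
\begin{equation}\label{flow}
I=I_\infty+s,\qquad\frac{dz}{ds}=y,\qquad U(z(s))=U_\infty+s .
\end{equation}
As $s\to0$ we have $\re z\to+\infty$ and $\im z\to\varphi$.

This curve continues to all $s>0$. Indeed, for $s\ge s_0>0$ we have $U\ge U_\infty+s_0$ on it. By (\ref{right}) it therefore stays in a left half-plane, where its speed $|y|$ is bounded. It cannot reach a zero of $P$, since $U=0$ there. As $s\to\infty$ we have $U\to\infty$, so $x(s):=\re z(s)\to-\infty$.

Now consider
\[
\Delta(s)=s-\lambda(x(s)),\qquad\Delta(0+)=0 .
\]
By (\ref{ridge}), $|dx/ds|\le|y|\le\sqrt{P(x)}$. Therefore
\[
\frac{d\Delta}{ds}=1+\frac{dx/ds}{\sqrt{P(x)}}\ge0 .
\]
On the other hand, (\ref{flow}), (\ref{lip}) and (\ref{left}) give
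\[
\Delta(s)\le U(z(s))-U(x(s))\longrightarrow0\qquad(s\to\infty).
\]
Hence $\Delta\equiv0$ and $dx/ds=-\sqrt{P(x)}$. Since $|y|\le\sqrt{P(x)}$, this forces $y=dz/ds=-\sqrt{P(x)}$.

So the curve is the whole line $\im z=\varphi$, and $P(x+i\varphi)=P(x)$ for all real $x$. It follows that $e^{iu_j\varphi}=1$ for every $j$. The same is true with $\varphi+4\pi/q$ in place of $\varphi$. Thus every $2u_j/q$ is an integer, that is, $u_j\in\{0,q/2,q\}$.

\smallskip
Assume (S2) instead, and suppose that some exponent lies outside $\{0,q/2,q\}$. Put $\varphi=4\pi/q$. The shift $z\to z+i\varphi$ fixes the terms with exponents $0$, $q/2$, $q$. It strictly increases the real part of every other term at a real point. Hence
\begin{equation}\label{anti}
\re P(x+i\varphi)>P(x)>0\qquad(x\in\mathbb R).
\end{equation}
Take the principal square root of $P$ on the lines $\im z=0$ and $\im z=\varphi$. In the left half-plane both choices belong to the branch $y\to\sqrt{\beta_1}$. In the right half-plane both belong to the branch $y\sim\sqrt{\beta_N}e^{qz/2}$, because $e^{iq\varphi/2}=1$. By (\ref{ends}), $\re I(x)-\re I(x+i\varphi)$ therefore tends to zero at both ends. So
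\[
\int_{-\infty}^{\infty}\Bigl[P(x)^{-1/2}-\re P(x+i\varphi)^{-1/2}\Bigr]dx=0 .
\]
By (\ref{anti}) the integrand is positive, a contradiction.
\end{proof}

\begin{corollary}
Consider nondegenerate mixtures of at least two of the standard components $u=0,\dots,6$, with positive coefficients. Time is elementary exactly for the pairs
\[
\{0,u\}\ (1\le u\le6),\quad\{u,u+1\}\ (1\le u\le5),\quad\{2,4\},\quad\{4,6\},\quad\{3,6\}
\]
and the triples
\[
\{0,1,2\},\quad\{0,2,4\},\quad\{0,3,6\},\quad\{2,3,4\},\quad\{4,5,6\}.
\]
It is never elementary for four or more of these components.
\end{corollary}

\begin{proof}
For $u_N\ge2u_1$, Theorem 1 leaves only pairs and equally spaced triples. For $u_N<2u_1$ the exponents lie in $\{2,3\}$, $\{3,4,5\}$ or $\{4,5,6\}$, so the same is true. Lemma 3 gives the list.
\end{proof}

Three examples show that the hypotheses of Theorem 1 cannot be dropped.

\medskip
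a) \emph{One negative coefficient is enough to produce another solution.} Let
\[
H^2=1+2a^{-h}-5a^{-2h}+12a^{-3h},\qquad v=a^h .
\]
Then $v^3H^2=(v+4)(v^2-2v+3)$, so the mixture is nondegenerate. The polynomial $A=1+\frac2{27}v^3(v+4)$ satisfies
\[
A_v=\tfrac8{27}v^2(v+3),\qquad A^2-1=\left[\tfrac2{27}v^3(v+3)H\right]^2 .
\]
Hence $\dot A=4h\sqrt{A^2-1}$ and $\cosh4ht=A$. This is an instance of the known link between plane trees and pseudo-elliptic integrals \cite{Pak}.

\medskip
b) \emph{Nondegeneracy is needed.} The mixture $H^2=(1+a^{-h})^3$ has four positive terms and elementary time.

\medskip
c) \emph{The factor two in Theorem 1c is sharp.} For an integer $m\ge3$, put $\xi=a^{-h}$ with $h>0$, and
\[
H^2=\xi^mQ(\xi),\qquad Q=\sum_{j=0}^{m-2}(m-1-j)\xi^j=\frac{\xi^m-m\xi+m-1}{(1-\xi)^2}.
\]
The only multiple root of the numerator is the double root $\xi=1$, so the mixture is nondegenerate. Differentiating $\xi^{-m}(1-\xi)^2Q=1-m\xi^{1-m}+(m-1)\xi^{-m}$ shows that
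\[
t=\frac{2(1-\xi)\sqrt Q}{h\,m(m-1)\,\xi^{m/2}}+\mathrm{const}.
\]
This mixture has $m-1$ positive components and $u_N/u_1=2-2/m$.

\section{Homogeneous anisotropic models}

We first consider the metrics
\begin{equation}
ds^2=dt^2-a_1^2d\chi_1^2-e^{2b\chi_1}\left(a_2^2d\chi_2^2+a_3^2d\chi_3^2\right)
\end{equation}
of Bianchi type I ($b=0$) and type V ($b\ne0$), filled with comoving fluids. Up to constant factors, Einstein's equations give \cite{KK,EM}
\begin{equation}
a_\alpha=a\,e^{s_\alpha\tau},\qquad\tau=\int\frac{dt}{a^3},\qquad s_1+s_2+s_3=0,
\end{equation}
with constants $s_\alpha$, where $s_1=0$ in type V. The mean scale factor obeys (\ref{first}) with $k=-b^2$, $\sigma_0^2=\frac12\sum s_\alpha^2$ and no rotation. Stiff matter and shear together form the term with $u=6$.

\begin{theorem}
Consider a Bianchi I or V model with nonzero shear. Let it contain any number of fluids, with positive densities and arbitrary real constants $w$. Suppose that $H^2$ has $N\ge2$ terms and is nondegenerate.

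a) The scale factors $a_1,a_2,a_3$ are elementary functions of $a$ if and only if the set of exponents is
\[
\{6-h,\,6\}\qquad\text{or}\qquad\{6-2h,\,6-h,\,6\}
\]
for some real $h\ne0$.

b) In these cases $t$ is also elementary if and only if $6/h$ is an integer for the first set, and $3/h$ is an integer for the second.
\end{theorem}

\begin{proof}
Some $s_\alpha$ is nonzero, so the $a_\alpha$ are all elementary if and only if $\tau$ is. We have
\[
\tau=\int\frac{da}{a\widetilde H},\qquad\widetilde H^2=a^6H^2=\sum_j\beta_ja^{-(u_j-6)} .
\]
This is again a nondegenerate problem (\ref{H}) with positive coefficients. Because of the shear, one of its exponents is zero, so shear now plays the part of the vacuum.

If the exponents $u_j-6$ take both signs, Theorem 1a shows that $\tau$ is not elementary. Otherwise Theorem 1b applies, after $a\to1/a$ if necessary, and gives a). Part b) is Lemma 3 with $u=6$.
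\end{proof}

In the solvable cases $\widetilde H^2=b_0+b_1a^h+b_2a^{2h}$. So $a(\tau)$ is given by (\ref{sol}) with $t$ replaced by $\tau$ and $h$ by $-h$.

Among the standard components, $t$ and all the $a_\alpha$ are elementary exactly for
\[
\{0,6\},\quad\{3,6\},\quad\{4,6\},\quad\{5,6\},\quad\{0,3,6\},\quad\{4,5,6\}.
\]
The set $\{0,3,6\}$ is the solution of \cite{KK}, which also appears in \cite{E}. Condition b) excludes every exponent $u<0$, and it excludes $u=2$. Hence no model in Theorem 2 that contains phantom matter, or is of type V, has both $t$ and the $a_\alpha$ elementary.

\medskip
We now include rotation. For the vacuum, dust and stiff matter model of \cite{E}, with curvature allowed, equation (\ref{first}) reads
\begin{equation}\label{rot}
H^2=\frac{\omega_6^2}{3}a^2+B_0-\frac k{a^2}+\frac{B_3}{a^3}-\frac{2\omega_3^2}{3a^4}+\frac{B_6}{a^6},
\end{equation}
where $B_3,B_6>0$ and $B_6$ includes the shear. Suppose that (\ref{rot}) is nondegenerate. Theorem 1 gives three conclusions.

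\medskip
a) If $\omega_6\ne0$, then $t$ is not elementary. This is Theorem 1a.

b) Let $\omega_6=0$, $B_0>0$ and $k\ge0$, and let the model expand from $a=0$ to $a=\infty$, so that $H^2>0$ throughout. Then (S2) holds, and $t$ is elementary if and only if $\omega_3=k=0$.

c) Let $\omega_6=B_0=0$. Then $t$ is elementary if and only if $\omega_3=k=0$. Necessity follows from Theorem 1c when $k\ne0$ and from Theorem 1d when $k=0$. Sufficiency follows from Lemma 3.

\medskip
It remains to treat rotating radiation. Here neither a sign condition nor nondegeneracy is required.

\begin{theorem}
If $\omega_4\ne0$ in (\ref{first}), then $t$ is not elementary, whatever the other terms are.
\end{theorem}

\begin{proof}
Write $H=e^zY$ with $Y^2=\kappa z+P_0$, where $\kappa\ne0$ and $P_0$ is an exponential sum. Then $I=\int e^{-z}Y^{-1}dz$. Suppose that $I$ is elementary. Let $\mathcal E$ be the ring of exponential sums with exponents in the group generated by $1$ and the exponents of $P_0$.

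The proof of Lemma 1 applies to the ring $\mathcal E[z]$, for two reasons. First, $Y^2$ is irreducible in it. Second, no irreducible $\pi$ divides $\pi'$. Indeed, if $\pi'=g\pi$, the leading coefficient of $\pi$ in $z$ is a single term $Ce^{gz}$ with $g$ constant. Then $(e^{-gz}\pi)'=0$, so $\pi$ is a unit.

The resulting $f_n$ are units of $\mathcal E[z][Y]=\mathcal E[Y]$, which is a polynomial ring over $\mathcal E$. So they lie in $\mathcal E$, and $f_n\bar f_n=1$ gives $f_n=\pm1$. Thus $I=SY$ up to a constant, with $S=S_mz^m+\dots+S_0\in\mathcal E[z]$ and $S_m\ne0$. This means
\[
e^{-z}=S'(\kappa z+P_0)+\tfrac12S(\kappa+P_0').
\]
The coefficient of $z^{m+1}$ shows that $S_m$ is constant. With $S_{-1}=0$, the coefficient of $z^m$ on the right is
\[
\kappa\left(m+\tfrac12\right)S_m+\left(\kappa S_{m-1}+\tfrac12S_mP_0\right)' .
\]
The derivative of an exponential sum has no constant term, so this coefficient has a nonzero constant term. The corresponding coefficient on the left is $0$ or $e^{-z}$, a contradiction.
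\end{proof}

\section{Conclusion}

For a nondegenerate mixture with positive coefficients that contains de Sitter vacuum, elementary time requires the exponents $\{0,h\}$ or $\{0,h,2h\}$. This holds for any number of fluids and all values of their densities. The same mechanism, with shear in place of vacuum, classifies the elementary scale factors of nondegenerate Bianchi I and V models with positive densities. If all $w>-1$, elementary time for a nondegenerate mixture requires $1+w_{\max}\le2(1+w_{\min})$, where curvature, shear and rotation count as components. The factor two is optimal. Rotation of radiation always prevents elementary integration, and rotation of stiff matter does so for every nondegenerate model (\ref{rot}).

We have not classified degenerate mixtures, or mixtures with vacuum that satisfy neither sign condition. For the time alone with $u_1<u_N\le2u_1$, we have settled the standard components with positive coefficients, but not all real exponents. The examples of Section 4 show that each of these three classes contains further elementary solutions.

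\begin{thebibliography}{99}

\bibitem{Jacobs} K. C. Jacobs, Spatially homogeneous and Euclidean cosmological models with shear, Astrophys. J. {\bf153} (1968) 661.

\bibitem{CGLY} S. Chen, G. W. Gibbons, Y. Li and Y. Yang, Friedmann's equations in all dimensions and Chebyshev's theorem, arXiv:1409.3352.

\bibitem{FJD} V. Faraoni, S. Jose and S. Dussault, Multi-fluid cosmology in Einstein gravity: analytical solutions, arXiv:2107.12488.

\bibitem{KK} I. M. Khalatnikov and A. Yu. Kamenshchik, A generalisation of the Heckmann--Schucking cosmological solution, arXiv:gr-qc/0301022.

\bibitem{BU} D. Brizuela and S. F. Uria, Analytic solutions for the Bianchi I universe coupled to several barotropic perfect fluids, arXiv:2406.20070.

\bibitem{Jeffery} D. J. Jeffery, A heuristic two-dark-energy-components model for cosmic scale factor evolution and a formalism for exact solutions of the Friedmann equation with three density components, notes, University of Nevada, Las Vegas.

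\bibitem{E} K. K. Ernazarov, Scale factors of homogeneous anisotropic cosmological models with perfect fluid, arXiv:1906.03032.

\bibitem{MZ} D. Masser and U. Zannier, Torsion points, Pell's equation, and integration in elementary terms, Acta Math. {\bf225} (2020) 227.

\bibitem{BG} A. Bogatyr\"ev and Q. Gendron, The space of solvable Pell--Abel equations, arXiv:2306.00884.

\bibitem{FS} P. Flajolet and R. Sedgewick, {\it Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Ros} M. Rosenlicht, Integration in finite terms, Amer. Math. Monthly {\bf79} (1972) 963.

\bibitem{Pak} F. Pakovich, Combinatoire des arbres planaires et arithm\'etique des courbes hyperelliptiques, Ann. Inst. Fourier {\bf48} (1998) 323.

\bibitem{EM} G. F. R. Ellis and M. A. H. MacCallum, A class of homogeneous cosmological models, Commun. Math. Phys. {\bf12} (1969) 108.

\end{thebibliography}

\end{document}
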